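\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear Kazhdan groups and deformations]{On linear Kazhdan groups and the deformations of their representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented subgroup $\Gamma$ of $SL_N(\Z)$ that has Kazhdan's property (T) and maps onto the noncommutative universal lattice $E_d(\Z\langle x,y\rangle)$. As a consequence, the dimension of the variety of $n$-dimensional characters of $\Gamma$ grows quadratically in $n$, as it does for a free group. This disproves the conjecture of I.~Rapinchuk that the growth is at most linear for every discrete linear Kazhdan group. We also show that the character of the inclusion of $\Gamma$ can be deformed through discrete faithful representations.
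\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{S:I}

The aim of this paper is to show that a group of integer matrices with property (T) can have essentially as many finite-dimensional representations as a free group.

Before stating the results, we recall the problem. Fix an algebraically closed field of characteristic 0. For a finitely generated group $\Gamma$, let $X_n(\Gamma)$ be the variety of characters of its $n$-dimensional representations over this field (cf.~\cite{LM}), and put $\varkappa_n(\Gamma)=\dim X_n(\Gamma)$. This function vanishes for irreducible higher rank lattices, by superrigidity. It equals $(r-1)n^2+1$ for a free group of rank $r>1$, so its growth is never more than quadratic. In \cite[Theorem 2]{IR1}, I.~Rapinchuk obtained a linear upper bound for the elementary Chevalley groups of rank $\geq 2$ over finitely generated commutative rings (with $2$, or $2$ and $3$, inverted for the non-simply laced types). These groups have property (T) by \cite{EJK}, and he made the following conjecture, which is restated in \cite{IR2}.

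\vskip2mm

\noindent (R) \ \ \parbox[t]{14.5cm}{\it If $\Gamma$ is a discrete linear group with property {\rm (T)}, then $\varkappa_n(\Gamma)=O(n)$.}

\vskip2mm

\noindent The linearity assumption cannot be omitted. For a ring $R$, let $E_d(R)$ be the group generated by the elementary $d\times d$ matrices. If $R=\Z\langle x,y\rangle$ is the free associative ring and $d\geq 3$, then $E_d(R)$ has property (T) by a theorem of Ershov and Jaikin-Zapirain \cite{EJ}, and its character varieties grow quadratically. However, it is not linear \cite{KS}. Every Kazhdan group is a quotient of a hyperbolic Kazhdan group \cite{Co}, \cite{OW}, but that construction gives no information about linearity. Our main result provides a Kazhdan cover of $E_d(R)$ that is linear over $\Z$.

\vskip2mm

\noindent {\bf Theorem 1.} {\it There exist integers $N,d\geq 3$ and a finitely presented subgroup $\Gamma\subset SL_N(\Z)$ with property {\rm (T)} that admits a surjective homomorphism onto $E_d(\Z\langle x,y\rangle)$.}

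\vskip2mm

This group refutes (R), and it fails to be rigid in several other ways.

\vskip2mm

\noindent {\bf Theorem 2.} {\it The group $\Gamma$ constructed for Theorem 1 has the following properties.

\vskip1mm

\noindent {\rm (i)} $\varkappa_n(\Gamma)\geq \lfloor n/d\rfloor^2+1$ for all $n\geq d$. In particular, {\rm (R)} is false.

\vskip1mm

\noindent {\rm (ii)} If $R$ is any associative ring generated by $k\geq1$ elements and $m>k$, then $E_{dm}(R)$ is a quotient of $\Gamma$. In particular, $\Gamma$ maps onto $SL_{dm}(\mathbb F_q)$ for all $m\geq 2$ and all $q$.

\vskip1mm

\noindent {\rm (iii)} The inclusion $\Gamma\subset SL_N(\Z)$ belongs to a polynomial family of representations $\rho_t\colon\Gamma\to SL_N(\R)$, $t\in[t_0,\infty)$, which are faithful, have discrete images, and have pairwise distinct characters.}

\vskip2mm

We do not compute $N$ and $d$, which are very large. We also do not know whether {\it every} Kazhdan group is a quotient of a linear one.

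Up to index two, $\Gamma$ has a short description. We take two copies of an arithmetic subgroup $\Lambda$ of $O(n,n)$ and a finite family of finite subgroups $Y_l\subset\Lambda$. We then require each $Y_l$ in the first copy to commute with one member of the family in the second copy. The resulting group has property (T) as soon as the average of the projections onto the $Y_l$-invariant vectors has norm $<1/2$ in all unitary representations of $\Lambda$ without invariant vectors. On the other hand, each $Y_l$ will move only a subspace of bounded dimension in the standard representation of $\Lambda$, which is not unitary. The commutation relations then impose few linear conditions on the way two copies of this representation can be coupled, and this produces the deformations. The main difficulties are to satisfy both requirements at once and to find a faithful representation over $\Z$.

Several ingredients have well-known sources. The proof of property (T) is a variation on the method of angles between subspaces of invariant vectors \cite{DJ}, \cite{EJ}. The use of block matrices to obtain estimates that are uniform in the rank goes back to Kassabov \cite{Ka}, and our random choice of generators is in the spirit of \cite{AR}. The passage to $\pi\otimes\bar\pi$ is borrowed from Serre's theorem on central extensions \cite[\S 1.7]{BHV}. The formulas for our representations are modeled on the Tits--Vinberg representations of Coxeter groups \cite{Vi}. Linearity theorems for amalgams, such as \cite{Sh} and \cite{DT}, do not apply here, since a Kazhdan group does not split.

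The paper is organized as follows. In \S\ref{S:SP}, we prove spectral estimates for integral orthogonal groups. These are used in \S\ref{S:C} to construct the subgroups $Y_l$ and to establish property (T). Linearity is proved in \S\ref{S:L}. In \S\ref{S:A}, we construct the homomorphism onto $E_d(\Z\langle x,y\rangle)$ and deduce Theorems 1 and 2.

\vskip2mm

\noindent {\bf Notations and conventions.} Rings are associative and unital, and Hilbert spaces are separable. In a unitary representation of a group $G$, we denote by $P(H)$ the orthogonal projection onto the vectors fixed by a subgroup $H$. For $\mu\in\C[G]$, we let $\|\mu\|_0$ be the supremum of $\|\pi(\mu)\|$ over all unitary representations $\pi$ without nonzero invariant vectors. The symbol $\avg$ denotes the average over a finite index set. A {\it lattice} is a free $\Z$-module of finite rank with an even unimodular symmetric bilinear form $q$. The symbol $\perp$ always refers to $q$.

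\section{Spectral preliminaries}\label{S:SP}

We begin with two general facts.

\begin{lemma}\label{L:HB}
Let $G$ be a discrete group with property {\rm (T)}, let $\mathcal M\subset\C[G]$ be convex, and let $\eta>0$. Suppose that for every unitary representation $\pi$ without invariant vectors and all unit vectors $v,w$, there is $\mu\in\mathcal M$ with ${\rm Re}\,\langle\pi(\mu)v,w\rangle\leq\eta$. Then $\|\mu\|_0\leq2\eta$ for some $\mu\in\mathcal M$.
\end{lemma}
\begin{proof}
The completion of $\C[G]$ with respect to $\|\cdot\|_0$ is a $C^*$-algebra. By property (T), none of its representations has a nonzero $G$-invariant vector. If the conclusion fails, the Hahn--Banach theorem gives a functional of norm one whose real part is $\geq2\eta$ on $\mathcal M$. Such a functional is a matrix coefficient of two unit vectors, a contradiction.
\end{proof}

\begin{lemma}\label{L:TS}
Suppose that all nonzero subrepresentations of a unitary representation $\pi$ have dimension $\geq r$, and let $\Pi$ be the projection onto the invariant vectors of $\pi\otimes\bar\pi$. Then $\langle\Pi(v\otimes\bar v),w\otimes\bar w\rangle\leq|v|^2|w|^2/r$ for all $v,w$.
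\end{lemma}
\begin{proof}
Viewed as a Hilbert--Schmidt operator, $\Pi(v\otimes\bar v)$ is positive, has trace $\leq|v|^2$, and commutes with $\pi$. Its nonzero eigenvalues have multiplicity $\geq r$, so its norm is $\leq|v|^2/r$.
\end{proof}

Next, we recall some facts about lattices. Let $H_n=U^+\oplus U^-$, where $U^+$ and $U^-$ are isotropic with dual bases $e_i$ and $f_i$. Every lattice of signature $(n,n)$ is isomorphic to $H_n$ \cite[Ch.~V]{Se}. For $u$ isotropic and $x\perp u$, we have the Eichler transformation
$$
E(u,x)\colon v\mapsto v+q(v,u)x-q(v,x)u-\tfrac12q(x,x)q(v,u)u,
$$
which is additive in $x$. If $x$ is also isotropic, we denote it by $u\wedge x$. For an isotropic submodule $D$, the elements $u\wedge u'$ with $u,u'\in D$ generate a group $Z(D)\simeq\bigwedge^2D$.

Suppose that $D$ is an isotropic direct summand and $L\perp D$ is a nonzero sublattice. The elements $E(u,x)$ with $u\in D$, $x\in L$ generate a central extension $N(L,D)$ of $L\otimes D$ by $Z(D)$, in which
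\begin{equation}\label{E:Heis}
[E(u,x),E(u',x')]=(u\wedge u')^{\pm q(x,x')}.
\end{equation}
We identify $L\otimes D$ with $\Hom(L,D)$ so that any lift $n_x$ of $x$ sends $w\in L$ to $w+x(w)$.

Let $n\geq6$, and let $\Omega(H_n)$ be the group generated by $Z(U^+)$ and $Z(U^-)$. This is the elementary orthogonal group. It coincides with the intersection of $O(H_n)$ with the identity component of $O(n,n)$, and $O(H_n)/\Omega(H_n)\simeq(\Z/2)^2$ (see \cite{Wa}, \cite{GHS}). Both $\Omega(H_n)$ and $H_n\rtimes\Omega(H_n)$ have property (T), since they are discrete subgroups of finite covolume in Kazhdan Lie groups \cite[\S\S1.4, 1.7]{BHV}.

The group $\Omega(H_n)$ is normally generated by the alternating group permuting the indices. Indeed, the elements $e_1\wedge f_2$, $e_1\wedge f_3$, $e_3\wedge f_2$ are conjugate under the alternating group, and one is the commutator of the other two up to sign; moreover, $e_i\wedge e_j$ and $f_i\wedge f_j$ are commutators involving elements of this kind. Consequently,
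\begin{equation}\label{E:QR}
\text{every nontrivial representation of }\Omega(H_n)\text{ has dimension }\geq n-1.
\end{equation}

\begin{lemma}\label{L:EJK}
There is $\kappa_0>0$ with the following property. If $n\geq6$ is divisible by $3$, then in any unitary representation of $\Omega(H_n)$ without invariant vectors, we have $\max_\pm|v-P(Z(U^\pm))v|\geq\kappa_0|v|$ for all $v$.
\end{lemma}
\begin{proof}
The main theorem of \cite{EJK} asserts that if a group is strongly graded by an irreducible root system $\Phi$ of rank $\geq2$, then the union of the root subgroups is a Kazhdan set, with a Kazhdan constant bounded below in terms of $\Phi$ alone. Here {\it strongly} means that for any positive system, each non-simple positive root subgroup lies in the group generated by the other positive root subgroups.

Split $U^+$ into coordinate blocks $V_1,V_2,V_3$ of rank $n/3\geq 2$, and let $V_{-i}\subset U^-$ be the dual blocks. The groups $V_i\wedge V_j$ with $j\neq-i$ form a grading of type $C_3$, which is strong by the usual commutator formulas. Each element of a root subgroup either lies in $Z(U^\pm)$ or is a single commutator of an element of $V_i\wedge V_k$ with an element of $V_{-k}\wedge V_{-j}$, where $i,j,k$ are positive and distinct. The lemma follows.
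\end{proof}

\begin{lemma}\label{L:U}
Let $\delta>0$, and let $W=H_s$ with $s$ sufficiently large and divisible by $6$. There is a finite family $\cU$ of isotropic direct summands of $W$ of rank $s$ such that
$$
\Big\|\avg_{U\in\cU}P(Z(U^m))\Big\|\leq\delta
$$
for every $m\geq1$ and every unitary representation of $\Omega(W^m)$ without invariant vectors.
\end{lemma}
\begin{proof}
Put $r=s/2$. For an $r\times r$ matrix $X$ with entries in $\{0,1\}$, let $D^+$ be spanned by the vectors $d_a=e_a+\sum_bX_{ba}e_{r+b}$, and let $D^-$ be spanned by the vectors $f_{r+b}-\sum_aX_{ba}f_a$. We let $\cU$ consist of all the modules $U=D^+\oplus D^-$, and we regard $X$ as random.

We claim that a nontrivial bicharacter $\psi$ of $U^+$ is trivial on $D^+\times D^+$ with probability at most $\eta=(3/4)^{\lfloor r/2\rfloor}$. Let $U_2$ be the span of $e_{r+1},\dots,e_{2r}$. Note that a nonconstant affine map from $\Z^r$ to an abelian group takes a given value on at most half of $\{0,1\}^r$.

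If $\psi$ is nontrivial on $U_2\times U_2$, then two applications of this remark show that $\psi(d_a,d_{a'})\neq1$ with probability $\geq1/4$ for $a\neq a'$. These events are independent for disjoint pairs, which gives the claim. Suppose now that $\psi$ is trivial on $U_2\times U_2$. If $\psi(e_a,\cdot)$ or $\psi(\cdot,e_a)$ is nontrivial on $U_2$ for some $a\leq r$, then conditioning on $d_a$ gives the bound $2^{1-r}\leq\eta$. Otherwise, $\psi(d_a,d_{a'})=\psi(e_a,e_{a'})$ for all $a,a'\leq r$, and one of these values is $\neq1$. This proves the claim. The same argument applies to $D^-$.

A character of $Z((U^\pm)^m)$ is given by a collection of bicharacters of $U^\pm$. So, if $T$ is the average in the statement and $P_\pm=P(Z((U^\pm)^m))$, then the spectral theorem yields
$$
T\leq\avg P(Z((D^\pm)^m))\leq P_\pm+\eta(1-P_\pm).
$$
Since $0\leq T\leq1$, this implies $\|(1-P_\pm)T\|^2\leq\eta$. Applying Lemma \ref{L:EJK} to the vectors $Tv$, we obtain $\|T\|\leq\sqrt\eta/\kappa_0$.
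\end{proof}

Let $L_0$ be the orthogonal sum of $h$ copies of the positive definite lattice $E_8$. Let $\omega\in O(L_0)$ act on each copy as the square of a Coxeter element. On each copy, its characteristic polynomial is the fifteenth cyclotomic polynomial, which takes the value $1$ at $1$. Thus $\omega$ has order $15$, and $1-\omega$ is invertible on $L_0$. A {\it rotation} of $H_n$ is an isometry that acts as $\omega$ on a sublattice identified with $L_0$, called its {\it support}, and trivially on the orthogonal complement. Rotations have odd order, so they lie in $\Omega(H_n)$.

\begin{prop}\label{P:Rot}
Let $\delta>0$. There is $h$ such that for all sufficiently large $s$ divisible by $6$, the following holds for $W=H_s$. There exist rotations $\omega_1,\dots,\omega_p$ of $W$ and a finitely supported probability measure $\lambda$ on $W$, whose support contains $0$ and a basis of $W$, such that the element
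$$
\mu_\lambda=\sum_{x\in W}\lambda(x)\avg_i\,x\omega_ix^{-1}\in\C[W\rtimes\Omega(W)]
$$
satisfies $\|\mu_\lambda\|_0\leq\delta$.
\end{prop}
\begin{proof}
Let $\eta>0$ be small, choose $h$ with $2^{-4h}\leq\eta$, and let $s\geq\max(16h,1/\eta)$ be large. We first find rotations such that
\begin{equation}\label{E:Rot}
\|\avg_i\omega_i\|_0\leq7\eta\quad\text{in }\C[\Omega(W)].
\end{equation}
Let $v,w$ be unit vectors in a unitary representation of $\Omega(W)$ without invariant vectors. By Lemma \ref{L:U}, there is $U\in\cU$ with $|P(Z(U))v|^2\leq\eta^2/2$. Let $D$ be spanned by $s/2$ independent random $0$--$1$ combinations of a basis of $U$. As in the proof of that lemma, a nontrivial character of $Z(U)$ is trivial on $Z(D)$ with probability at most $(3/4)^{\lfloor s/4\rfloor}\leq\eta^2/2$. Hence we can choose $D$ so that $|P(Z(D))v|\leq\eta$. Passing to the saturation, we may assume that $D$ is a direct summand.

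Since $\rk D\leq s-8h$, the module $D^\perp$ contains a copy of $H_{8h}$, and hence a copy of $L_0$. Let $y$ be a rotation with this support. For $x\in L_0\otimes D$, we have
$$
n_xyn_x^{-1}\equiv n_{(1-\omega)x}\,y\pmod{Z(D)},
$$
and $1-\omega$ is an automorphism of $L_0\otimes D$.

Disintegrate the representation of $N(L_0,D)\langle y\rangle$ over the characters $\theta$ of the central subgroup $Z(D)$. Suppose $\theta\neq1$, say $\theta(u\wedge u')\neq1$. By (\ref{E:Heis}), the elements $E(u',x')$ translate the eigencharacters of $E(u,L_0)$ by a group of order $\geq2^{8h}$. So every nonzero representation of $N(L_0,D)$ with central character $\theta$ has dimension $\geq2^{8h}$. Now average over $x$ in large boxes. By the mean ergodic theorem in $\pi_\theta\otimes\bar\pi_\theta$ and Lemma \ref{L:TS}, the limit of the averages of $|\langle n_xyn_x^{-1}v_\theta,w_\theta\rangle|^2$ is at most $2^{-8h}|v_\theta|^2|w_\theta|^2$.

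Integrating over $\theta$, we see that the upper limit of the averages of $|\langle n_xyn_x^{-1}v,w\rangle|$ is at most $|P(Z(D))v|+2^{-4h}\leq2\eta$. Lemma \ref{L:HB}, applied with $3\eta$ to the convex hull of the rotations, now gives (\ref{E:Rot}) after approximating the weights by rational numbers.

Next, consider a unitary representation of $W\rtimes\Omega(W)$ without invariant vectors. On the $W$-invariant vectors, every $\mu_\lambda$ has norm $\leq7\eta$. Let $W_i=(1-\omega_i)W$ be the support of $\omega_i$. As $\lambda$ runs through the uniform measures on large boxes, $\mu_\lambda$ converges strongly to $\avg_iP(W_i)\omega_i$.

A character $\chi\neq1$ of $W$ is trivial on $W_i$ exactly when $\omega_i$ fixes $\chi$. The $\Omega(W)$-orbit of $\chi$ is not a point, so it has at least $s$ elements by (\ref{E:QR}). Applying (\ref{E:Rot}) to the $\ell^2$-space of this orbit, we find that $\omega_i$ fixes $\chi$ for a proportion at most $7\eta+1/s\leq8\eta$ of the indices $i$. Thus, on the orthogonal complement of the $W$-invariant vectors, we have $\avg_iP(W_i)\leq8\eta$, and therefore $\|\avg_iP(W_i)\omega_i\|\leq\sqrt{8\eta}$.

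If $\eta$ is small enough, Lemma \ref{L:HB} provides $\lambda$ with $\|\mu_\lambda\|_0\leq\delta/2$. A small perturbation of $\lambda$ ensures the condition on its support.
\end{proof}

\section{Construction of the group}\label{S:C}

For a lattice $\bA\simeq H_n$, we put $A=\bA\otimes\R$ and fix a Euclidean norm $|\cdot|$ on $A$. Let $\Lambda$ be the group generated by $\Omega(\bA)$ and the reflections in the vectors $x$ with $q(x,x)=2$. It contains $\Omega(\bA)$ with index two. Given positive definite sublattices $\bA_l\subset\bA$, we put $A_l=\bA_l\otimes\R$ and write $|x|_l$ for the distance from $x$ to $A_l$. We let $Y_l=O(\bA_l)$ act trivially on $\bA_l^\perp$; this is a finite subgroup of $\Lambda$.

\begin{prop}\label{P:Data}
There exist a lattice $\bA\simeq H_n$ with $n$ even, a finite set $I$ with an involution $l\mapsto\bar l$, and sublattices $\bA_l\simeq L_0$ $(l\in I)$ such that the following conditions hold.

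\vskip1mm

\noindent {\rm (a)} $\|\avg_lP(Y_l)\|_0<1/2$ in $\C[\Lambda]$.

\vskip1mm

\noindent {\rm (b)} For $k\neq l$, the sum $\bA_k+\bA_l$ is direct, and it is a direct summand of the $\Z$-module $\bA$.

\vskip1mm

\noindent {\rm (c)} There are $c>0$ and a rational symmetric bilinear form $\beta$ on $A\otimes A$, with radical $\Sigma=\sum_lA_l\otimes A_{\bar l}$, such that for all $x,x'\in A$ we have
\begin{align}
\beta(a\otimes x',x\otimes a')&=0\qquad(l\in I,\ a\in A_l,\ a'\in A_{\bar l}),\label{E:B1}\\
\beta(x\otimes x',x\otimes x')&\geq c\min_l\big(|x|_l^2|x'|^2+|x|^2|x'|_{\bar l}^2\big).\label{E:B2}
\end{align}

\noindent {\rm (d)} $\bA$ is an orthogonal sum $S\oplus T$ of lattices of the form $H_{n'}$, $n'\geq6$, with $\rk S\cdot\rk T\geq|I|(\rk L_0)^2+3$.
\end{prop}

We first describe the construction. Fix a small $\delta>0$. Choose $h$ and $s\geq\max(16h,1+1/\delta)$ for which Lemma \ref{L:U} and Proposition \ref{P:Rot} both hold, and keep the notation $W$, $\cU$, $\omega_i$, $W_i$, $\lambda$. These data are now fixed. For each $U\in\cU$, fix a basis of $U$ and an isomorphism of abelian groups $\sigma_U\colon W\to U^2$.

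Let $M$ be a large multiple of $|\cU|$, and put $m=4M$. Define
$$
\bA=W^{m+1}=B_0\oplus B_1\oplus\dots\oplus B_M,\qquad B_0=W,\quad B_i=W^2\oplus W^2\ \ (i\geq1).
$$
Let $I=\{1,\dots,M\}^2$, with $\overline{(i,j)}=(j,i)$. Condition (d) holds for $S=W^{2M}$ and $T=W^{2M+1}$.

For $U\in\cU$, regard $U^m$ as a submodule of $B_1\oplus\dots\oplus B_M$, and put
$$
\Lambda_U=N(B_0,U^m)\rtimes\Omega(B_0).
$$
This group contains $Z(U^{m+1})$ and is normally generated by $\Omega(B_0)$. Its quotient by the central subgroup $Z(U^m)$ is $G_U=\Hom(W,U^m)\rtimes\Omega(W)$, and the chosen basis identifies $\Hom(W,U^m)$ with $W^{sm}$.

Assign to each $l=(i,j)\in I$ a member $U(l)\in\cU$, using all members equally often. Define
$$
\sigma_l\colon W\to B_i\cap U(l)^m,\qquad w\mapsto(\sigma_{U(l)}w,\ j\,\sigma_{U(l)}w).
$$
Independently for each $l$, choose a uniformly random index $\iota(l)\in\{1,\dots,p\}$ and an element $x_l\in\Hom(W,U(l)^m)$ with law $\lambda^{sm}$. For an integer $K$, let $y_l\in\Lambda_{U(l)}$ be the conjugate of $\omega_{\iota(l)}$ by $n_{x_l+K\sigma_l}$. This is a rotation of $\bA$ with support
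$$
\bA_l=\{w+x_l(w)+K\sigma_l(w)\mid w\in W_{\iota(l)}\}.
$$

\begin{lemma}\label{L:Random}
If $\delta$ is small enough and $M$ is large enough, then with positive probability, conditions {\rm (a)} and {\rm (b)} hold simultaneously for all $K$.
\end{lemma}
\begin{proof}
Fix $U\in\cU$, and let $S_U$ be the average of the $y_l$ with $U(l)=U$. We first estimate its image in $\C[G_U]$.

The expectation $\mathbb ES_U$ is an average of conjugates of $\mu=\sum_x\lambda^{sm}(x)\avg_ix\omega_ix^{-1}$. A unitary representation of $G_U$ without invariant vectors is a direct sum of subrepresentations, in each of which one of the $sm$ subgroups $W\rtimes\Omega(W)$ has no invariant vectors. Since $\mu$ is an average of conjugates of the element $\mu_\lambda$ attached to any one of these subgroups, we get $\|\mathbb ES_U\|_0\leq\delta$.

Next, $S_U-\mathbb ES_U=\sum_{i=1}^pF_i\omega_i$, where $F_i\in\C[W^{sm}]$. The value of $F_i$ at a character $\chi$ is obtained by setting $\chi'=\chi^K$ in the function
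$$
F_i(\chi,\chi')=\avg_{U(l)=U}\big(\theta_l-\mathbb E\theta_l\big)\,\chi'((1-\omega_i)\sigma_l),\qquad\theta_l={\bf 1}_{\iota(l)=i}\;\chi((1-\omega_i)x_l).
$$
We let $\chi$ and $\chi'$ vary independently. They range over a torus of dimension $O(M)$, and $F_i$ has a Lipschitz constant that is polynomial in $M$. So $\sup|F_i|$ is attained, up to an error $\delta/2p$, on a fixed net with $\exp(O(M\log M))$ points. At each point, $F_i$ is an average of $M^2/|\cU|$ independent bounded variables with mean zero. By Hoeffding's inequality, its absolute value exceeds $\delta/2p$ with probability at most $4\exp(-c_1M^2)$, where $c_1>0$ does not depend on $M$. Thus, with probability tending to one, $\|S_U\|_0\leq2\delta$ in $\C[G_U]$ for all $U$ and all $K$.

Assume this, and let $\pi$ be a nontrivial irreducible unitary representation of $\Lambda_U$. It has dimension $\geq s-1$ by (\ref{E:QR}), and $\pi\otimes\bar\pi$ factors through $G_U$. By the Cauchy--Schwarz inequality and Lemma \ref{L:TS}, for unit vectors $v,w$ we have
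$$
|\langle S_Uv,w\rangle|^2\leq\langle S_U(v\otimes\bar v),w\otimes\bar w\rangle\leq2\delta+1/(s-1)\leq3\delta.
$$
Hence $\|S_U-P(\Lambda_U)\|\leq\sqrt{3\delta}$ in every unitary representation of $\Lambda_U$. Since $P(\Lambda_U)\leq P(Z(U^{m+1}))$, Lemma \ref{L:U} gives
$$
\|\avg_ly_l\|_0\leq\sqrt{3\delta}+\delta\leq1/100\quad\text{in }\C[\Omega(\bA)].
$$

Put $\gamma=\cos(\pi/15)<0.979$. As $y_l$ has order $15$, we have $P(Y_l)\leq({\rm Re}\,y_l+\gamma)/(1+\gamma)$. So, on the orthogonal complement of the $\Omega(\bA)$-invariant vectors,
$$
\avg_lP(Y_l)\leq0.989/1.979<1/2.
$$
The only nontrivial irreducible representation of $\Lambda/\Omega(\bA)$ is the determinant. There $P(Y_l)=0$, because $Y_l$ contains a reflection. This proves (a).

For (b), fix $k\neq l$, and let $w_1,\dots,w_{2s}$ be a basis of $W$ in the support of $\lambda$. Consider a copy of $W$ in $\bA$ outside $B_0$ and outside the blocks containing the images of $\sigma_k$ and $\sigma_l$. Given $\nu$, with probability bounded away from zero, the component of $x_l$ in this copy vanishes and the component of $x_k$ is $\pm q(\cdot,w_\nu)u$, where $u$ is a basis vector of $U(k)$. The same holds with $k$ and $l$ interchanged. There are at least $m-8$ such copies, and they are independent. So, with probability $1-O(e^{-c_2M})$, each of these $4s$ events occurs in some copy. In that case, the map
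$$
W\oplus W\to\bA,\qquad(w,w')\mapsto(1+x_k+K\sigma_k)w+(1+x_l+K\sigma_l)w'
$$
has a left inverse for every $K$. Since there are fewer than $M^4$ pairs $(k,l)$, the lemma follows.
\end{proof}

We fix a choice given by Lemma \ref{L:Random}. The next lemma completes the proof of Proposition \ref{P:Data}.

\begin{lemma}\label{L:Beta}
Condition {\rm (c)} holds for all sufficiently large $K$.
\end{lemma}
\begin{proof}
In this proof, $B_i$ denotes the real span of the corresponding block, and we choose the Euclidean structure so that the blocks are orthogonal. As $K\to\infty$, the space $A_{ij}$ converges to the real span $C_{ij}\subset B_i$ of $\sigma_{ij}(W_{\iota(i,j)})$. By the definition of $\sigma_l$, any two distinct spaces $C_l$ intersect trivially. We use the $C_l$ as the values of the $A_l$ at $K=\infty$. The sum $\Sigma^\infty=\bigoplus C_{ij}\otimes C_{ji}$ is direct, because its terms lie in distinct blocks $B_i\otimes B_j$. Hence $\Sigma\to\Sigma^\infty$.

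Label the factors of $A^{\otimes4}$ by $1,1',2,2'$. For $\alpha\in\{1,2\}$ and $\alpha'\in\{1',2'\}$, let $J(l,\alpha,\alpha')$ be the subspace obtained by replacing the factor $\alpha$ with $A_l$ and the factor $\alpha'$ with $A_{\bar l}$. A bilinear form on $A\otimes A$ that annihilates all these subspaces has $\Sigma$ in its radical on both sides and satisfies (\ref{E:B1}). Consider the complex
\begin{equation}\label{E:Cx}
\bigoplus J\cap J'\longrightarrow\bigoplus J\longrightarrow A^{\otimes4},
\end{equation}
where the first sum runs over pairs of distinct triples. Since distinct $A_l$ intersect trivially, also for $K=\infty$, each $J\cap J'$ is either always zero or a tensor product of spaces $A$ and $A_l$. So the terms of (\ref{E:Cx}) have constant dimension and converge as $K\to\infty$.

For $K=\infty$, the complex is graded by the choice of a block in each factor. In a given graded piece, at most four spaces $J$ are nonzero, one for each pair $(\alpha,\alpha')$. Each factor is therefore constrained by at most two spaces $C_l$, which are either equal or independent. Choosing adapted bases in the four factors, we see that these $J$ are spanned by subsets of one basis. Hence (\ref{E:Cx}) is exact in the middle for $K=\infty$. By semicontinuity, both maps have the same ranks for large $K$ as for $K=\infty$. Thus the annihilator of $\sum J$ converges to its value at $K=\infty$.

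Let $\Pi$ be the orthogonal projection onto $\Sigma^\infty$, and put $\beta^\infty(X,X')=\langle(1-\Pi)X,X'\rangle$. We check (\ref{E:B1}) for $a\in C_{ij}$ and $a'\in C_{ji}$. Only the components of $x$ in $B_i$ and of $x'$ in $B_j$ contribute. On $B_i\otimes B_j$, the map $\Pi$ is the tensor product of the projections onto $C_{ij}$ and $C_{ji}$, which fix $a$ and $a'$. So the value is zero. Since $\beta^\infty$ is symmetric, it annihilates all the $J$ at $K=\infty$.

For large $K$, there is therefore a rational form $\beta$ close to $\beta^\infty$ that annihilates all the $J$. We may symmetrize it. It is then positive semidefinite with radical $\Sigma$.

It remains to prove (\ref{E:B2}). That is, for unit vectors $x,x'$ we must bound the distance from $x\otimes x'$ to $\Sigma$ from below by a multiple of $\min_l(|x|_l+|x'|_{\bar l})$. Suppose first that $x\otimes x'\in\Sigma^\infty$. If $x_i$ and $x'_j$ are nonzero block components, then $i,j\geq 1$, $x_i\in C_{ij}$ and $x'_j\in C_{ji}$. As the $C_l$ intersect trivially, $x$ and $x'$ each have only one nonzero component. Thus $x\in C_l$ and $x'\in C_{\bar l}$ for some $l$. By compactness, for large $K$ it suffices to treat the case where $x$ and $x'$ are close to $A_l$ and $A_{\bar l}$.

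For nonzero $a\in C_l$ and $a'\in C_{\bar l}$, the map
$$
A/C_l\oplus A/C_{\bar l}\to(A\otimes A)/\Sigma^\infty,\qquad(z,z')\mapsto z\otimes a'+a\otimes z'
$$
is injective. Indeed, let $l=(i,j)$. If $(z,z')$ is in the kernel, the blocks other than $B_i\otimes B_j$ show that $z\in B_i$ and $z'\in B_j$. The remaining block then shows that $z\in C_l$ and $z'\in C_{\bar l}$. By compactness, the corresponding maps for $A_l$ and $\Sigma$ are uniformly injective when $K$ is large and $1/2\leq|a|,|a'|\leq 1$.

Now write $x=a+z$ and $x'=a'+z'$, where $a\in A_l$, $a'\in A_{\bar l}$, $|z|=|x|_l$ and $|z'|=|x'|_{\bar l}$. The distance from $x\otimes x'$ to $\Sigma$ is at least $c_3(|z|+|z'|)-|z||z'|$ for a constant $c_3>0$. This gives the required bound when $z$ and $z'$ are small.
\end{proof}

We now fix the data of Proposition \ref{P:Data}. Let $\Lambda'$ be a second copy of $\Lambda$, with subgroups $Y'_l$, and define
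$$
\Delta=\langle\,\Lambda,\Lambda'\mid[Y_l,Y'_{\bar l}]=1\ \text{ for all }l\in I\,\rangle.
$$
Since $\Lambda$ is an arithmetic group, $\Delta$ is finitely presented.

\begin{prop}\label{P:T}
The group $\Delta$ has property {\rm (T)}.
\end{prop}
\begin{proof}
Consider a unitary representation of $\Delta$ without invariant vectors. Put $P=P(\Lambda)$ and $P'=P(\Lambda')$, and let $\varepsilon<1/2$ be the norm in Proposition \ref{P:Data}(a).

Let $z\in{\rm im}\,P+{\rm im}\,P'$. The projections $P(Y_l)$ and $P(Y'_{\bar l})$ commute, and $z$ lies in the sum of their images. Hence $|z|^2\leq|P(Y_l)z|^2+|P(Y'_{\bar l})z|^2$. Averaging over $l$ gives
$$
(1-2\varepsilon)|z|^2\leq(1-\varepsilon)\big(|Pz|^2+|P'z|^2\big).
$$
Take $z=v-P'v$ with $v\in{\rm im}\,P$, and let $Q=1-PP'P$, acting on ${\rm im}\,P$. Then $P'z=0$, $Pz=Qv$ and $|z|^2=\langle Qv,v\rangle$. So $(1-\varepsilon)Q^2\geq(1-2\varepsilon)Q$. The kernel of $Q$ consists of $\Delta$-invariant vectors and is therefore zero. It follows that $Q\geq(1-2\varepsilon)/(1-\varepsilon)$, and hence $\|PP'\|<1$.

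Since $\Lambda$ has property (T), an almost invariant unit vector for $\Delta$ would be close to both ${\rm im}\,P$ and ${\rm im}\,P'$. This is incompatible with $\|PP'\|<1$.
\end{proof}

\section{A faithful integral representation}\label{S:L}

In this section, we prove that $\Delta$ is linear over $\Z$, using only parts (b) and (c) of Proposition \ref{P:Data}. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the data of that proposition and on the choice of norms.

\begin{lemma}\label{L:Trans}
Let $k,l\in I$ and $g\in\Lambda\setminus Y_kY_l$. Then there is a unit vector $x\in A_k^\perp$ with $|g^{-1}x-x|_l\gtrsim\|g\|$.
\end{lemma}
\begin{proof}
Put $f=g^{-1}$, and let $p_l$ be the $q$-orthogonal projection onto $A_l$. We first show that $(f-1)A_k^\perp\not\subset A_l$.

Suppose otherwise. Then $p_lfx$ and $p_lx$ have the same $q$-length for all $x\in A_k^\perp$. If $k=l$, it follows that $f$ fixes $A_l^\perp$ pointwise, so $f\in Y_l$. If $k\neq l$, condition (b) and unimodularity give $p_l(\bA_k^\perp)=\bA_l$. Since $q$ is definite on $A_l$, the rule $p_lx\mapsto p_lfx$ then defines an element $y\in Y_l$. Now $y^{-1}f$ fixes $A_k^\perp$ pointwise, so $f\in Y_lY_k$. In both cases $g\in Y_kY_l$, a contradiction.

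As $\Lambda$ is discrete and $\|f\|\asymp\|g\|$, it remains to consider a limit $f_\infty\neq0$ of $f/\|f\|$ as $\|f\|\to\infty$. The images of $f_\infty$ and of its $q$-adjoint $f^*_\infty$ are isotropic. If $f_\infty(A_k^\perp)\subset A_l$, then $f_\infty(A_k^\perp)=0$. In that case the image of $f_\infty^*$ lies in $A_k$, so it is zero, which is impossible.
\end{proof}

Let $\cQ$ be the space of real quadratic forms on $A$. For $\zeta\in\cQ$, let $|\zeta|$ and $|\zeta|_l$ be the maxima of $|\zeta(x)|$ over the unit vectors of $A$ and of $A_l^\perp$, respectively. If $\zeta=\sum_\nu q(a_\nu,\cdot)^2$ is positive semidefinite, which we write as $\zeta\geq0$, then $|\zeta|\asymp\sum|a_\nu|^2$ and $|\zeta|_l\asymp\sum|a_\nu|_l^2$. Since $A_k\cap A_l=0$ for $k\neq l$, we have
\begin{equation}\label{E:Sep}
|x|_k+|x|_l\gtrsim|x|\quad\text{and}\quad|\zeta|_k+|\zeta|_l\gtrsim|\zeta|\qquad(k\neq l,\ \zeta\geq0).
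\end{equation}
Define a linear map $b\colon\cQ\to\cQ$ by
$$
b\big(q(a,\cdot)^2\big)(x)=\beta(x\otimes a,x\otimes a).
$$
After rescaling $\beta$, we may assume that $b$ preserves the forms that are integer-valued on $\bA$.

\begin{lemma}\label{L:b}
{\rm (i)} If $\zeta\in\cQ$ vanishes on $A_l^\perp$, then $A_{\bar l}$ lies in the radical of $b\zeta$.

\vskip1mm

\noindent {\rm (ii)} Let $\zeta\geq0$, and let $k$ be an index minimizing $|\zeta|_k$. Then
$$
b\zeta(x)\gtrsim|\zeta|\,|x|_{\bar k}^2+|\zeta|_k|x|^2\qquad(x\in A).
$$
In particular, $|b\zeta|\asymp|\zeta|$, and $b\zeta(x)\gtrsim|\zeta|_{\bar j}|x|^2$ for all $j\in I$ and $x\in A_j$.
\end{lemma}
\begin{proof}
(i) We may assume that $\zeta=q(a,\cdot)q(z,\cdot)$ with $a\in A_l$. For $a'\in A_{\bar l}$, the polarization of $b\zeta$ at $(a',x)$ is a multiple of $\beta(a'\otimes a,x\otimes z)+\beta(a'\otimes z,x\otimes a)$. The first term vanishes because $a'\otimes a\in\Sigma$, and the second by (\ref{E:B1}).

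(ii) Given $x$, choose $l$ minimizing $|x|_{\bar l}$. By (\ref{E:B2}) and (\ref{E:Sep}), for every $a$ we have
$$
\beta(x\otimes a,x\otimes a)\gtrsim|x|_{\bar l}^2|a|^2+|x|^2|a|_l^2.
$$
Summing over the $a_\nu$ gives $b\zeta(x)\gtrsim|\zeta||x|_{\bar l}^2+|\zeta|_l|x|^2$. If $l\neq k$, the second term is $\gtrsim|\zeta||x|^2$ by (\ref{E:Sep}). This proves the displayed inequality. For the last assertion, use the second term of that inequality if $j=\bar k$, and the first term otherwise.
\end{proof}

Let $\cV$ be the space of quadratic forms on $A\oplus A$, with the faithful action $(gv)(x,z)=v(g^{-1}x,z)$ of $\Lambda$. Define $u\colon\cQ\to\cV$ and $\varphi\colon\cV\to\cQ$ by
$$
(u\xi)(x,z)=\xi(x-z)\quad\text{and}\quad(\varphi v)(x)=v(x,x).
$$
The operator $T_g=\varphi(g-1)u$ is given by
$$
(T_g\xi)(x)=\xi(g^{-1}x-x),
$$
so it preserves positivity. For $t\in\R$, let $g\in\Lambda$ and $g'\in\Lambda'$ act on $\cV\oplus\cV$ by
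\begin{equation}\label{E:Rep}
\rho_t(g)=\begin{pmatrix}g&t(g-1)ub\varphi\\0&1\end{pmatrix},\qquad
\rho_t(g')=\begin{pmatrix}1&0\\t(g'-1)ub\varphi&g'\end{pmatrix}.
\end{equation}
These are conjugates of the obvious representations of $\Lambda$ and $\Lambda'$.

If $y'\in Y_{\bar l}$, then $\varphi(y'-1)v$ vanishes on $A_{\bar l}^\perp$ for every $v\in\cV$. By Lemma \ref{L:b}(i), it follows that $(y-1)ub\varphi(y'-1)=0$ for $y\in Y_l$. Thus, for $y\in Y_l$ and $y'\in Y'_{\bar l}$, the product of $\rho_t(y)-1$ and $\rho_t(y')-1$ vanishes in either order. So $\rho_t$ is a representation of $\Delta$. For $t\in\Z$, it preserves the integer-valued forms.

\begin{thm}\label{T:Faith}
For all sufficiently large real $t$, the representation $\rho_t$ is faithful and has discrete image.
\end{thm}

We need some terminology for the proof. A {\it word} is a sequence $g_n\cdots g_1$ of nontrivial elements of $\Lambda$. It represents an element of $\Delta$, where $g_i$ is read in $\Lambda$ for odd $i$ and in $\Lambda'$ for even $i$.

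Fix a positive definite $\zeta_0\in\cQ$, and let $v_0(x,z)=\zeta_0(z)$. The vector $o=(0,v_0)$ is fixed by $\Lambda'$. Given a word, put $v_{-1}=0$ and
\begin{equation}\label{E:Rec}
\xi_i=b\varphi v_i,\qquad v_i=g_iv_{i-2}+t(g_i-1)u\xi_{i-1}.
\end{equation}
The word sends $o$ to $(v_n,v_{n-1})$ if $n$ is odd, and to $(v_{n-1},v_n)$ if $n$ is even. Thus the {\it final vector} $v_n$ depends only on the double coset of the word, taken in $\Lambda'\backslash\Delta/\Lambda'$ for odd $n$ and in $\Lambda\backslash\Delta/\Lambda'$ for even $n$. The two trivial double cosets correspond to $v_{-1}$ and $v_0$, and we regard them as represented by words of lengths $-1$ and $0$.

Call a letter {\it short} if it lies in some $Y_l$, and {\it long} otherwise. We order words first by length. Words of equal length are compared lexicographically according to the types of $g_1,g_2,\dots$, with short preceding long. There are no infinite descending chains.

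Say that a letter $g$ {\it blocks} an index $j$ if either $g\in Y_{\bar j}$, or $g$ is long and lies in $Y_{\bar j}Y_l$ for some $l$. A word is {\it reduced} if there are no $i\geq2$ and $j\in I$ such that $g_i\in Y_j$ and $g_{i-1}$ blocks $j$.

\begin{lemma}\label{L:Red}
A word that is not reduced represents the same double coset as a smaller word whose length has the same parity.
\end{lemma}
\begin{proof}
Let $g_i\in Y_j$ and $g_{i-1}=yg^*$, where $y\in Y_{\bar j}$, and either $g^*=1$, or $g^*$ is short and $g_{i-1}$ is long. Commute $y$ past $g_i$ and absorb it into $g_{i+1}$, or discard it if $i=n$. If a trivial letter appears, the word can be shortened. Otherwise, $g_1,\dots,g_{i-2}$ are unchanged and the long letter $g_{i-1}$ has been replaced by a short one.
\end{proof}

\begin{prop}\label{P:PP}
There are constants $\kappa_1\geq\kappa_2>0$ such that the following holds for all sufficiently large $t$. Every word satisfies $\xi_n\geq0$, and every reduced word of length $n\geq0$ satisfies the following conditions.

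\vskip1mm

\noindent {\rm (1)} There is $l\in I$ such that $\xi_n(x)\geq\kappa_1|\xi_n|\,|x|_l^2$ for all $x\in A$.

\vskip1mm

\noindent {\rm (2)} If $n=0$ or $g_n$ does not block $j$, then $\xi_n(x)\geq\kappa_2|\xi_n|\,|x|^2$ for all $x\in A_j$.

\vskip1mm

\noindent {\rm (3)} $|v_n|\leq t^{1/4}|\xi_n|$ and $|\xi_n|\geq t^{1/2}|\xi_{n-1}|$.
\end{prop}
\begin{proof}
We will choose first $\kappa_1$, then $\kappa_2$, and then $t$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on these choices. Those in $O(\cdot)$ may depend on $\kappa_1$ and $\kappa_2$, but not on $t$ or on the word.

The form $\xi_0=b\zeta_0$ is positive definite by Lemma \ref{L:b}(ii), which settles the case $n=0$. We proceed by induction on the order of words. By Lemma \ref{L:Red}, we need only treat a reduced word of length $n\geq1$, and prove (1)--(3) for it.

The words $g_{n-1}\cdots g_1$ and $g_{n-2}\cdots g_1$ are reduced and smaller. Write $g=g_n$ and $\xi=\xi_{n-1}$, and rescale all vectors so that $|\xi|=1$. Then $|v_{n-2}|\leq1$ by (3). Let $l$ be the index provided by (1) for $\xi$, and put $Z=T_g\xi\geq0$. By (\ref{E:Rec}),
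\begin{equation}\label{E:Main}
|v_n|=O(t\|g\|^2)\quad\text{and}\quad\xi_n=t\,bZ+O(\|g\|^2).
\end{equation}
Lemma \ref{L:Trans} and (1) give
\begin{equation}\label{E:Zk}
|Z|_k\gtrsim\kappa_1\|g\|^2\qquad\text{whenever }g\notin Y_kY_l.
\end{equation}
If $g$ is long, we may take $k=l$ here. If $g$ is short, say $g\in Y_j$, then $(g^{-1}-1)A\subset A_j$. As the word is reduced, (2) applies to $\xi$ and $j$, and gives $|Z|\gtrsim\kappa_2$. Moreover, $|Z|_j=0$, so by (\ref{E:Sep}),
\begin{equation}\label{E:Short}
|Z|_k\gtrsim|Z|\qquad\text{whenever }g\in Y_j\text{ and }k\neq j.
\end{equation}
In all cases, $\kappa_2\|g\|^2\lesssim|Z|\lesssim\|g\|^2$. For large $t$, (\ref{E:Main}) therefore yields $|\xi_n|\asymp t|Z|$, and (3) follows.

Suppose that $g$ does not block $j$. Then $|Z|_{\bar j}\gtrsim\kappa_1|Z|$, by (\ref{E:Zk}) if $g$ is long and by (\ref{E:Short}) if $g$ is short. By Lemma \ref{L:b}(ii) and (\ref{E:Main}), we get $\xi_n(x)\gtrsim\kappa_1|\xi_n||x|^2$ for $x\in A_j$ and large $t$. This proves (2), provided that $\kappa_2/\kappa_1$ is a sufficiently small constant.

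It remains to prove (1). Let $k$ minimize $|Z|_k$. It suffices to show that
\begin{equation}\label{E:Goal}
\xi_n(x)\gtrsim t|Z|\,|x|_{\bar k}^2\qquad(x\in A),
\end{equation}
since the implied constant then determines an admissible $\kappa_1$. If $|Z|_k\geq t^{-1/2}|Z|$, the second term in Lemma \ref{L:b}(ii) absorbs the error in (\ref{E:Main}), and (\ref{E:Goal}) follows.

So assume that $|Z|_k<t^{-1/2}|Z|$. For large $t$, (\ref{E:Zk}) shows that $g\in Y_kY_l$; in particular, $\|g\|\lesssim1$. Write $g=yg^*$ with $y\in Y_k$ and $g^*\in Y_l$. If $g$ is short, then $g\in Y_k$ by (\ref{E:Short}), and we take $g^*=1$. If $g$ is long, then $g^*\neq1$ and $k\neq l$. Put
$$
v^*=g^*v_{n-2}+t(g^*-1)u\xi\quad\text{and}\quad\xi^*=b\varphi v^*.
$$
Either $v^*=v_{n-2}$, or $v^*$ is the final vector of the smaller word $g^*g_{n-1}\cdots g_1$. By induction, $\xi^*\geq0$.

We claim that $|v^*|=O(t^{3/4})$. This is clear if $g^*=1$. Otherwise, the form $T_{g^*}\xi\geq0$ vanishes on $A_l^\perp$ and agrees with $Z$ on $A_k^\perp$. So $|T_{g^*}\xi|\lesssim|Z|_k=O(t^{-1/2})$ by (\ref{E:Sep}). With $f=(g^*)^{-1}-1$, we have
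$$
\big((g^*-1)u\xi\big)(x,z)=\xi(x-z+fx)-\xi(x-z).
$$
Since $\xi(fx)=(T_{g^*}\xi)(x)$, the Cauchy--Schwarz inequality for $\xi$ shows that this form has norm $O(t^{-1/4})$. The claim follows.

Finally, $v_n-v^*=(y-1)(v^*+tu\xi)$, so $\varphi(v_n-v^*)$ vanishes on $A_k^\perp$. By Lemma \ref{L:b}(i), the form $\xi_n-\xi^*$ contains $A_{\bar k}$ in its radical. By (\ref{E:Main}) and the claim, it equals $t\,bZ+O(t^{3/4})$. We may evaluate it at $x$ after subtracting from $x$ the nearest point of $A_{\bar k}$. Lemma \ref{L:b}(ii) then gives, for large $t$,
$$
(\xi_n-\xi^*)(x)\gtrsim t|Z|\,|x|_{\bar k}^2.
$$
Adding $\xi^*\geq0$, we obtain (\ref{E:Goal}).
\end{proof}

\noindent {\it Proof of Theorem \ref{T:Faith}.} Let $\gamma\in\Delta\setminus\Lambda'$, and choose a smallest word of odd length representing $\Lambda'\gamma\Lambda'$. It has length $n\geq1$, and it is reduced by Lemma \ref{L:Red}. The first coordinate of $\rho_t(\gamma)o$ is $v_n$, and Proposition \ref{P:PP}(3) gives $|v_n|\gtrsim|\xi_n|\geq|\xi_0|>0$. The first coordinate of $o$ is zero. Hence every $\gamma$ for which $\rho_t(\gamma)$ is sufficiently close to the identity lies in $\Lambda'$. Since the restriction of $\rho_t$ to $\Lambda'$ is faithful and discrete, the theorem follows. \hfill$\Box$

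\section{Applications to quotients and character varieties}\label{S:A}

Let $R=\Z\langle x,y\rangle$ and $d=2\rk\bA$. We regard $M_d(R)$ as the ring of $2\times2$ matrices over $\End(\bA)\otimes R$.

\begin{prop}\label{P:Sur}
There is a homomorphism $\psi\colon\Delta\to GL_d(R)$ whose image contains $E_d(R)$ with index at most two.
\end{prop}
\begin{proof}
Write $\bA=S\oplus T$ as in Proposition \ref{P:Data}(d), and view $\Hom(T,S)$ inside $\End(\bA)$. Let $p_l$ be the $q$-orthogonal projection onto $\bA_l$. The conditions $p_lcp_{\bar l}=0$ $(l\in I)$ define a direct summand of $\Hom(T,S)$ of rank at least three. Choose elements $c_0,c_1,c_2$ that are part of a basis of this summand, and put
$$
c=c_0+c_1x+c_2y,\qquad\tau=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad\tau'=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
$$
The matrix entries of $c$ span the additive group $R_1=\Z+\Z x+\Z y$. For $g\in\Lambda$ and $g'\in\Lambda'$, set
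$$
\psi(g)=\tau^{-1}\diag(g,1)\tau,\qquad\psi(g')=\tau'^{-1}\diag(1,g')\tau'.
$$
These matrices have the same shape as those in (\ref{E:Rep}), with $c$ in place of $tub\varphi$. Since $(g-1)c(g'-1)=0$ for $g\in Y_l$ and $g'\in Y_{\bar l}$, they define a homomorphism on $\Delta$. Its image lies in the group generated by $E_d(R)$ and $\diag(-1,1,\dots,1)$.

The $\Z$-span of the elements $g-1$, $g\in\Omega(S)$, is all of $\End(S)$, and the same holds for $T$ and $\bA$. Indeed, this span is closed under multiplication. With respect to a hyperbolic basis, products such as $(e_i\wedge e_j-1)(f_j\wedge f_k-1)$ give all the off-diagonal matrix units up to sign, and products of these give the diagonal ones.

Let $g\in\Omega(S)\subset\Lambda$ and $g'\in\Omega(T)\subset\Lambda'$. As $(g'-1)c=0$, we have $\psi(g')=\diag(1,g')$, and so
$$
\psi(g)\psi(g')\psi(g)^{-1}\psi(g')^{-1}=\begin{pmatrix}1&(g-1)c(1-g'^{-1})\\0&1\end{pmatrix}.
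$$
Hence the image of $\psi$ contains all upper unitriangular block matrices with corner in
$$
\End(S)\,c\,\End(T)=\Hom(T,S)\otimes R_1.
$$
In particular, it contains $\tau$, and therefore $\diag(\Lambda,1)$. By symmetry, it also contains the corresponding lower unitriangular matrices and $\diag(1,\Lambda)$.

Conjugating by these block diagonal matrices and taking products, we obtain all upper and lower unitriangular block matrices with corner in $\End(\bA)\otimes R_1$. These include the elementary matrices $e_{ij}(r)$ with $r\in\{1,x,y\}$ and $i,j$ in different blocks, which generate $E_d(R)$.
\end{proof}

\noindent {\it Proof of Theorem 1.} Let $\Gamma=\psi^{-1}(E_d(R))$. This subgroup has index at most two in $\Delta$. So it is finitely presented, and it has property (T) by Proposition \ref{P:T}. It maps onto $E_d(R)$ by Proposition \ref{P:Sur}. For a sufficiently large integer $t_0$, Theorem \ref{T:Faith} shows that $\rho_{t_0}\oplus\det\rho_{t_0}$ embeds it in $SL_N(\Z)$, where $N=2\dim\cV+1$. \hfill$\Box$

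\vskip3mm

\noindent {\it Proof of Theorem 2.} (i) Substituting a pair of $m\times m$ matrices $(X,Y)$ for $(x,y)$ gives a $dm$-dimensional representation of $E_d(R)$, and hence of $\Gamma$. For $r\in R$, its trace at $e_{12}(r)e_{21}(1)$ is $dm+\tr r(X,Y)$. The functions $\tr r(X,Y)$ generate the algebra of invariants of pairs of matrices \cite{Pr}, which has transcendence degree $m^2+1$. Thus $\varkappa_{dm}(\Gamma)\geq m^2+1$. Adding trivial summands gives the bound for all $n\geq d$.

\vskip1mm

(ii) Let $R'$ be generated by $r_1,\dots,r_k$, and let $m>k$. Denote the matrix units of $M_m(R')$ by $\epsilon_{ij}$, and put
$$
X=\sum_{i<m}\epsilon_{i,i+1},\qquad Y=\epsilon_{m1}+\sum_{i\leq k}r_i\epsilon_{1,i+1}.
$$
Then $X^{m-1}Y=\epsilon_{11}$, $YX^{m-1}=\epsilon_{mm}$ and $\epsilon_{mm}Y=\epsilon_{m1}$. It follows that the ring generated by $X$ and $Y$ contains all the matrix units, and hence equals $M_m(R')$. So $E_d(R)$ maps onto $E_d(M_m(R'))=E_{dm}(R')$.

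\vskip1mm

(iii) We use the representations $\rho_t\oplus\det\rho_t$; note that $\det\rho_t$ does not depend on $t$. In view of Theorem \ref{T:Faith}, it suffices to find $\gamma\in\Gamma$ for which the polynomial $\tr\rho_t(\gamma)$ is nonconstant. This polynomial is then strictly monotone on $[t_0,\infty)$, once $t_0$ is taken large enough.

Let $g\in\Lambda$ and $g'\in\Lambda'$ be the two copies of $-1\in\Omega(\bA)$. They lie in $\Gamma$, and $T_{-1}=4\cdot{\rm id}$. By (\ref{E:Rep}), the coefficient of $t^{2j}$ in $\tr\rho_t((gg')^j)$ is $4^{2j}\tr(b^{2j})$. By Lemma \ref{L:b}(ii), the operator $b$ preserves positive definite forms, so it is not nilpotent. Therefore $\tr(b^{2j})\neq0$ for some $j\geq1$. \hfill$\Box$

\end{document}
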